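\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=magenta,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assump}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb H^{n+1}}
\newcommand{\Sn}{\mathbb S^n}
\newcommand{\bn}{\bar\nabla}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\cB}{\mathcal B}

\begin{document}
\title[Quermassintegral preserving flow]{A short proof of convergence for quermassintegral preserving flows in hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53E10; 35K55}
\keywords{Quermassintegral preserving flow, h-convexity, Alexandrov reflection, Harnack inequality.}

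\begin{abstract}
Andrews and Wei proved that a closed h-convex hypersurface of hyperbolic space, moving by a positive power of a suitable inverse concave curvature function with one quermassintegral held fixed, converges exponentially to a geodesic sphere. We give a simpler proof under the same hypotheses. The main step applies the Harnack inequality to the odd part of the support function. It shows that two reflection planes, moved in from opposite sides, close a fixed fraction of the gap between them in every two units of time. This gives convergence and its rate together, with no limit flow and no linearised stability theory.
\end{abstract}

\maketitle

\section{Introduction}

Let $M_0=X_0(M)$ be a smooth closed embedded hypersurface of $\HH$, $n\ge1$. This paper concerns the initial value problem
\begin{equation}\label{flow}
 \partial_tX=(\phi(t)-\Psi)\nu,\qquad X(\cdot,0)=X_0 .
\end{equation}
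Here $\nu$ is the outer unit normal of $M_t=X(M,t)$ and $\Psi=F^\alpha$, where $\alpha>0$ and $F=f(\kappa)$ is a function of the principal curvatures $\kappa_1\le\dots\le\kappa_n$ of the following kind.

\begin{assump}\label{assum}
The function $f$ is smooth, positive and symmetric on $\Gamma_+=(0,\infty)^n$, and
\begin{itemize}
\item[(i)] $\partial f/\partial\kappa_i>0$ for each $i$;
\item[(ii)] $f$ is homogeneous of degree one, with $f(1,\dots,1)=1$;
\item[(iii)] the dual function $f_*(x)=f(x_1^{-1},\dots,x_n^{-1})^{-1}$ is concave;
\item[(iv)] $f_*$ tends to zero at $\partial\Gamma_+$.
\end{itemize}
\end{assump}

Write $\Omega_t$ for the compact region bounded by $M_t$, and $E_k$ for the $k$-th elementary symmetric function of $\kappa$, divided by $\binom nk$. For a convex body $\Omega$, the quermassintegral $W_0(\Omega)$ is its volume. For $1\le k\le n$, $W_k(\Omega)$ is a dimensional constant times the invariant measure of the set of totally geodesic $k$-planes meeting $\Omega$. Under a variation with normal speed $\eta$ one has (see \cite{WX})
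\begin{equation}\label{variation}
 \frac d{dt}W_k(\Omega_t)=\frac{n+1-k}{n+1}\int_{M_t}E_k\,\eta\,d\mu_t .
\end{equation}
Thus $W_k(\Omega_t)$ is constant along \eqref{flow} if we take
\begin{equation}\label{phi}
 \phi(t)=\frac{\int_{M_t}E_k\Psi\,d\mu_t}{\int_{M_t}E_k\,d\mu_t}.
\end{equation}

A smooth convex body, or its boundary, is \emph{h-convex} if $\kappa_1\ge1$ everywhere. Equivalently, each boundary point lies on the boundary of a horoball containing the body \cite{Cur,BM}. It is \emph{strictly h-convex} if $\kappa_1>1$. We prove the following theorem.

\begin{thm}[Andrews--Wei \cite{AW}]\label{main}
Let $k\in\{0,\dots,n\}$ and $\alpha>0$, let $f$ satisfy Assumption \ref{assum}, and let $M_0$ be h-convex. Then \eqref{flow}, with $\phi$ given by \eqref{phi}, has a smooth solution on $[0,\infty)$, which is strictly h-convex for $t>0$. As $t\to\infty$, $M_t$ converges smoothly and exponentially to a geodesic sphere, whose radius $r_\infty$ satisfies $W_k(B_{r_\infty})=W_k(\Omega_0)$.
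\end{thm}

\begin{rem}
The statement in \cite{AW} has $k\ge1$; the case $k=0$ needs no change in the proof. The admissible functions include $E_j^{1/j}$, $1\le j\le n$, and the power means with positive exponent.
\end{rem}

Huisken \cite{Hui} proved convergence of the volume preserving mean curvature flow of convex Euclidean hypersurfaces, and McCoy \cite{McC} treated other constraints and nonlinear speeds. The first hyperbolic result is due to Cabezas-Rivas and Miquel \cite{CM}. It was followed by work of Makowski \cite{Mak} and Wang and Xia \cite{WX} on speeds of degree one, and of Bertini and Pipoli \cite{BP} on functions of the mean curvature. These proofs rest on a pinching estimate or a monotone integral quantity. Having neither, Andrews and Wei \cite{AW} used Alexandrov reflection to show that a subsequential limit flow consists of spheres. They then obtained full convergence and its rate by linearising at a sphere. The same argument is invoked in \cite{ACW} for hypersurfaces of positive sectional curvature. The recent paper \cite{LWZZ} on curvature quotients also finds a spherical subsequential limit first, and then applies an abstract stability theorem.

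We replace both stages by one iteration. Reflect the hypersurface in a hyperplane orthogonal to a fixed geodesic. The difference of the two support functions solves a linear parabolic equation on a fixed hemisphere. Its value at the pole is comparable to the distance from the hyperplane to the midpoint of the projection of $\Omega_t$ onto the geodesic. If the difference is nonnegative, the Harnack inequality lets us move the hyperplane a fixed fraction of this distance and keep the sign. Doing so from both sides contracts the gap between the two hyperplanes geometrically. No analysis of first points of contact is needed, and the iteration uses only $C^2$ bounds.

Reflection of functions on the sphere, and of support functions in particular, goes back to Chow and Gulliver \cite{CG}. Harnack inequalities have been combined with moving planes in elliptic stability problems \cite{ABR,CV} and in the study of asymptotic symmetry for parabolic equations \cite{Pol}. We have not seen the two-sided iteration used for constrained flows.

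Section \ref{sec:pre} contains the background. It includes a short proof of the radius bound that we use in place of the sharp estimate of \cite{BM}. In Section \ref{sec:hconv} we preserve h-convexity by working with the inverse Weingarten map, a familiar device for inverse concave speeds (compare \cite{Urb,AMZ}). This avoids the refined tensor maximum principle of \cite{And07} and the eigenvalue computation that accompanies it in \cite{AW}. Section \ref{sec:speed} bounds the speed by Tso's method \cite{Tso}, essentially as in \cite{AW}. Section \ref{sec:long} proves long-time existence in the Klein model, whose use here also comes from \cite{AW}. The iteration is in Section \ref{sec:conv}. No result of \cite{AW} is assumed.

\section{Preliminaries}\label{sec:pre}

Constants may depend on $M_0$, $f$, $\alpha$ and $k$, but never on time.

\subsection{Hyperbolic geometry}
We regard $\HH$ as the upper sheet of $\langle x,x\rangle=-1$ in Minkowski space $\mathbb R^{1,n+1}$, so that $\cosh d(x,y)=-\langle x,y\rangle$. Balls $B_r(p)$ are closed. The horoballs are the sets $\{-\langle x,\xi\rangle\le1\}$ with $\xi$ a future null vector, and the Busemann function $\log(-\langle x,\xi\rangle)$ is $1$-Lipschitz.

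\begin{lem}\label{lem:ball}
An h-convex body $\Omega$ of diameter $\ell$ contains a ball of radius $\log\cosh(\ell/2)$.
\end{lem}

\begin{proof}
Take $x_\pm\in\Omega$ at distance $\ell$. Their midpoint is $p=(x_++x_-)/(2\cosh(\ell/2))$. If the horoball defined by $\xi$ contains $\Omega$, then $-\langle p,\xi\rangle\le1/\cosh(\ell/2)$. Hence this horoball contains the ball of radius $\log\cosh(\ell/2)$ about $p$. Since $\Omega$ is the intersection of such horoballs, the lemma follows.
\end{proof}

By its definition, $W_k$ is monotone under inclusion. By \eqref{variation}, $W_k(B_r)$ is continuous and strictly increasing in $r$. So $r_\infty$ is well defined, and whenever $W_k(\Omega)=W_k(\Omega_0)$,
\begin{equation}\label{sandwich}
 B_{r_1}(p_1)\subset\Omega\subset B_{r_2}(p_2)\quad\Longrightarrow\quad r_1\le r_\infty\le r_2 .
\end{equation}

\subsection{Inverse concave functions}
We also view $F$, $\Psi$ and $F_*(A)=F(A^{-1})^{-1}$ as smooth functions of a positive definite symmetric matrix, and denote derivatives by dots. Put $\psi=f^\alpha$. At $A=\operatorname{diag}(\kappa)$ we have $\dot\Psi^{ij}=\dot\psi^i\delta_{ij}$. A concave symmetric function of the eigenvalues is a concave function of the matrix \cite{Dav}, so $F_*$ is concave. The next two inequalities are well known.

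\begin{lem}\label{lem:concave}
At $A=\operatorname{diag}(\kappa)$, for every symmetric matrix $U$,
\begin{gather}
 \ddot\Psi(U,U)+2\sum_{i,j}\frac{\dot\psi^i}{\kappa_j}U_{ij}^2\ge0,\label{ic1}\\
 Z:=\sum_i\dot\psi^i\kappa_i^2\ge\alpha F\Psi.\label{ic2}
\end{gather}
\end{lem}

\begin{proof}
The function $B\mapsto\Psi(B^{-1})=F_*(B)^{-\alpha}$ is convex. On the line $B=A^{-1}-\varepsilon A^{-1}UA^{-1}$ we have $B^{-1}=A+\varepsilon U+\varepsilon^2UA^{-1}U+O(\varepsilon^3)$. So the left side of \eqref{ic1} is the second derivative of this convex function at $\varepsilon=0$.

Concavity and homogeneity give $1=f_*(1,\dots,1)\le\sum_i\dot f_*^i(x)$. At $x_i=1/\kappa_i$ we have $\dot f_*^i=\dot f^i\kappa_i^2/f^2$, and \eqref{ic2} follows.
\end{proof}

\subsection{Evolution equations}
Let $g$, $h$ and $\cW=(h_i^j)$ be the metric, second fundamental form and Weingarten map of $M_t$, and put $\cL=\partial_t-\dot\Psi^{ij}\nabla_i\nabla_j$. We use the standard formulae (see \cite[Chapter 2]{Ger})
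\[
 \partial_t\nu=\nabla\Psi+(\phi-\Psi)X,\qquad
 \partial_t\cW=\nabla^2\Psi+(\Psi-\phi)(\cW^2-I).
\]
We also use the Codazzi equation and Simons' identity, which in a principal orthonormal frame reads
\[
 \nabla_1\nabla_1h_{ii}-\nabla_i\nabla_ih_{11}=(\kappa_i-\kappa_1)(\kappa_i\kappa_1-1).
\]
In such a frame they give
\begin{align}
 \cL\Psi&=(\Psi-\phi)\sum_i\dot\psi^i(\kappa_i^2-1),\label{evPsi}\\
 (\cL\cW)_1^1&=\ddot\Psi(\nabla_1h,\nabla_1h)+\sum_i\dot\psi^i(\kappa_i-\kappa_1)(\kappa_i\kappa_1-1)
   +(\Psi-\phi)(\kappa_1^2-1).\label{evh}
\end{align}
For a fixed point $p$, put $r=d(p,X)$ and $u=-\langle\nu,p\rangle$. Then $u$ is the hyperbolic sine of the signed distance from $p$ to the tangent hyperplane. From $\nabla_i\nabla_j\nu=\nabla^lh_{ij}\,\partial_lX+h_{ij}X-h_i^lh_{lj}\nu$ and $\dot\Psi^{ij}h_{ij}=\alpha\Psi$ we obtain
\begin{equation}\label{evu}
 \cL u=\big(\phi-(1+\alpha)\Psi\big)\cosh r+Zu .
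\end{equation}

\subsection{The support function}
Choose an origin $o\in\HH$ and Lorentz coordinates in which $o=(1,0)$. The Klein map $(x_0,x')\mapsto x'/x_0$ takes geodesics to segments, and takes $B_r(o)$ to the Euclidean ball of radius $\tanh r$. By the \emph{support function} $s:\Sn\to\mathbb R$ of a convex body we mean the Euclidean support function of its image. The origin need not lie in the body.

Let $\bar g$ and $\bn$ be the round metric and its connection, and put $\tau=\bn^2s+s\bar g$. If the boundary has positive principal curvatures, its image is parametrised by $Y(z)=sz+\bn s$, with $dY=\tau$. The hypersurface itself and its normal are
\begin{equation}\label{param}
 X=\frac{(1,Y)}{\sqrt{1-|Y|^2}},\qquad \nu=\frac{(s,z)}{\sqrt{1-s^2}} .
\end{equation}
Put $\omega=\sqrt{(1-s^2)(1-|Y|^2)}$. Differentiating \eqref{param} gives
\[
 h=\frac{\tau}{\omega},\qquad
 \mathrm{III}:=\langle d\nu,d\nu\rangle=\frac{(1-s^2)\bar g-ds\otimes ds}{(1-s^2)^2},\qquad
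 \langle\partial_tX,\nu\rangle=\frac{\partial_ts}{\omega}.
\]
The eigenvalues of $h$ relative to $\mathrm{III}$ are the $1/\kappa_i$. Identifying forms with matrices by $\bar g$, these are the eigenvalues of $P\tau P$, where $P=(\omega\,\mathrm{III})^{-1/2}$. Up to reparametrisation, \eqref{flow} is therefore
\begin{equation}\label{scalar}
 \partial_ts=\omega\big(\phi(t)-F_*(P\tau P)^{-\alpha}\big).
\end{equation}
Both $\omega$ and $P$ are smooth positive functions of $(s,\bn s)$ on the set $|Y|^2=s^2+|\bn s|^2<1$.

Equation \eqref{scalar} is strictly parabolic where $\tau>0$ and $|Y|<1$. The term \eqref{phi} is a smooth functional of $s\in C^2$, so it adds to the linearisation only a lower order operator of rank one. Standard local theory (\cite[Chapter 8]{Lun}; compare \cite{McC,LWZZ}) gives a unique smooth solution with $\tau>0$ and $|Y|<1$ on a maximal interval $[0,T)$. In particular, each $M_t$ bounds a convex body and $\phi>0$.

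\subsection{Estimates for elliptic and parabolic equations}
Besides maximum principles and Schauder estimates \cite{Lie}, we use two classical results. Call
\[
 \cP=\partial_t-a^{ij}\bn_i\bn_j-b^i\bn_i-q
\]
a \emph{$\Lambda$-operator} if $\Lambda^{-1}\bar g\le a\le\Lambda\bar g$ and $|b|,|q|\le\Lambda$.

\smallskip\noindent
\emph{Krylov--Safonov} (\cite{KS}, \cite[Chapter VII]{Lie}). Let $\cP$ be a $\Lambda$-operator on $\mathcal U\times[0,t_3]$, with $\mathcal U\subset\Sn$ open and connected. Let $K\subset\mathcal U$ be compact, and let $0<t_1<t_2\le t_3$. There are $C,\beta>0$, depending only on $\Lambda$, $\mathcal U$, $K$ and the $t_i$, such that every smooth $w$ satisfies
\begin{align}
 \|w\|_{C^\beta(K\times[t_1,t_3])}&\le C(\sup|w|+\sup|\cP w|),\label{holder}\\
 \sup_Kw(\cdot,t_1)&\le C\inf_{K\times[t_2,t_3]}w\qquad\text{if $w\ge0$ and $\cP w=0$.}\label{harnack}
\end{align}

\smallskip\noindent
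\emph{Evans--Krylov--Caffarelli} \cite[Theorems 6.6 and 8.1]{CC}. Let $G(x,B)$ be concave and uniformly elliptic in the symmetric matrix $B$, with $|G(x,0)|\le\Lambda$ and $|G(x,B)-G(x',B)|\le\Lambda|x-x'|^\beta(1+|B|)$. Then a solution of $G(x,D^2w)=0$ in a Euclidean ball has an interior $C^{2,\beta'}$ bound for some $\beta'>0$. The bound depends only on these data and $\sup|w|$.

\section{Preservation of h-convexity}\label{sec:hconv}

\begin{prop}\label{prop:hconv}
$M_t$ is strictly h-convex for $0<t<T$.
\end{prop}

\begin{proof}
Let $\cB=\cW^{-1}$, and let $\zeta=1/\kappa_1-1$ be the largest eigenvalue of $\cB-I$. Fix a point and a principal orthonormal frame there. Differentiating $\cB\cW=I$ gives
\[
 (\cL\cB)_1^1=-\kappa_1^{-2}\Big((\cL\cW)_1^1+2\sum_{i,j}\frac{\dot\psi^i}{\kappa_j}(\nabla_ih_{1j})^2\Big).
\]
Insert \eqref{evh}. Since $\nabla_ih_{1j}=\nabla_1h_{ij}$, the gradient terms in the bracket have nonnegative sum, by \eqref{ic1}. Also $\kappa_i-\kappa_1\ge0$ and $\kappa_i\kappa_1-1\ge\kappa_1^2-1$. Hence
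\[
 (\cL\cB)_1^1\le\Theta\zeta,\qquad
 \Theta=(\zeta+2)\Big(\sum_i\dot\psi^i(\kappa_i-\kappa_1)+\Psi-\phi\Big),
\]
and $\Theta$ is bounded on compact time intervals.

Extend $e_1$ to a time-independent local vector field $V$ with $\nabla V=0$ at the given point. The smooth function $g(\cB V,V)/g(V,V)-1$ touches $\zeta$ from below there. Because $e_1$ is an eigenvector, $\cL$ of this function equals $(\cL\cB)_1^1$ at that point. Thus $\cL\zeta\le\Theta\zeta$ in the barrier sense, and the maximum principle preserves $\zeta\le0$.

If $\zeta$ vanished at a point with $t>0$, the strong maximum principle (see \cite{DL} for nonsmooth subsolutions) would give $\zeta\equiv0$ on $M_t$. But at a point of $M_t$ farthest from $o$, at distance $r$ say, we have $\kappa_1\ge\coth r>1$.
\end{proof}

\section{Upper bound for the speed}\label{sec:speed}

Let $\ell$ be the diameter of $\Omega_t$. Lemma \ref{lem:ball} and \eqref{sandwich} give $\log\cosh(\ell/2)\le r_\infty\le\ell$. So there are constants $D,\rho>0$ such that every $\Omega_t$ has diameter at most $D$ and contains a ball of radius $2\rho$. Set
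\[
 \sigma=\min\{\rho\tanh^\alpha\rho,\ T/2\}.
\]
The solution is smooth on $[0,\sigma]$, so we need estimates only for later times.

\begin{lem}\label{lem:inball}
If $t_0+\sigma<T$ and $B_{2\rho}(p)\subset\Omega_{t_0}$, then on $M\times[t_0,t_0+\sigma]$
\[
 \rho\le r\le D,\qquad \sinh\rho\le u\le\sinh D .
\]
\end{lem}

\begin{proof}
As long as $B_\rho(p)\subset\Omega_t$, a point of $M_t$ nearest to $p$ has $\kappa_n\le\coth\rho$. There $\partial_tr=\phi-\Psi\ge-\coth^\alpha\rho$. By the choice of $\sigma$, the inclusion persists up to time $t_0+\sigma$. The bounds now follow from convexity and the diameter bound.
\end{proof}

\begin{prop}\label{prop:speed}
$F\le C$ on $M\times[0,T)$.
\end{prop}

\begin{proof}
Work on an interval as in Lemma \ref{lem:inball}. Put $c=\frac12\sinh\rho$ and $Q=\Psi/(u-c)$. Since $\phi>0$ and $\kappa_i\ge1$, equation \eqref{evPsi} gives $\cL\Psi\le Z\Psi$. At a spatial maximum of $Q$, equations \eqref{evu} and \eqref{ic2} then give
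\begin{align*}
 \frac{\partial_tQ}{Q}\le\frac{\cL\Psi}{\Psi}-\frac{\cL u}{u-c}
 &\le(1+\alpha)Q\cosh D-\frac{cZ}{u-c}\\
 &\le Q\big((1+\alpha)\cosh D-\alpha cF\big).
\end{align*}
As $F\ge(cQ)^{1/\alpha}$, there is a constant $Q_0$ such that $\frac d{dt}\max Q\le-(\max Q)^2$ whenever $\max Q\ge Q_0$. Hence $Q\le\max\{Q_0,1/\sigma\}$ at time $t_0+\sigma$. Since $u\le\sinh D$ and $t_0$ is arbitrary, $\Psi$ is bounded.
\end{proof}

\section{Long-time existence}\label{sec:long}

By h-convexity, $f(1,\dots,1,\kappa_n)\le F$. By Assumption \ref{assum}(iv), $f(1,\dots,1,x)\to\infty$ as $x\to\infty$. Proposition \ref{prop:speed} therefore gives
\begin{equation}\label{curv}
 1\le\kappa_i\le C,\qquad 1\le\phi\le C .
\end{equation}
If $\Omega_t\subset B_R(o)$, then $\omega$ and $P$ have positive upper and lower bounds depending only on $R$. So
\begin{equation}\label{jets}
 s^2+|\bn s|^2\le\tanh^2R,\qquad C_R^{-1}\bar g\le\tau\le C_R\,\bar g .
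\end{equation}

So far $\phi$ is only known to be bounded. We therefore obtain regularity in space first and in time afterwards, as in \cite{And04,CS}.

\begin{prop}\label{prop:reg}
If $\Omega_t\subset B_R(o)$ for all $t\in[0,T)$, then $\|s(\cdot,t)\|_{C^N}\le C(N,R)$ for all $N$ and all $t\in[0,T)$.
\end{prop}

\begin{proof}
On each interval of Lemma \ref{lem:inball}, $M_t$ is a radial graph about $p$. By that lemma and \eqref{curv}, the graph function is uniformly bounded in $C^2$. In these coordinates the metric is uniformly equivalent to $\bar g$, and the Christoffel symbols and the tangential velocity are bounded. So \eqref{evPsi} says that a $\Lambda$-operator applied to $\Psi$ is bounded, with $\Lambda$ uniform. By \eqref{holder}, $\Psi(\cdot,t)$ is uniformly H\"older continuous on $M_t$. By \eqref{jets}, it is also uniformly H\"older continuous as a function of $z$.

At a fixed time, consider $F_*(P\tau P)=\Psi^{-1/\alpha}$ as an elliptic equation for $s$. The matrices $P\tau P$ lie in a fixed compact set $\mathcal K$ of positive definite matrices. On $\mathcal K$, concavity and homogeneity give
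\[
 F_*(B)=\min_{A\in\mathcal K}\dot F_*^{ij}(A)B_{ij},
\]
and the right side is concave and uniformly elliptic on all symmetric matrices. The functions $s$, $\bn s$ and $P$ are uniformly Lipschitz in $z$. The Evans--Krylov--Caffarelli estimate thus bounds $s(\cdot,t)$ in $C^{2,\beta}$ for some $\beta>0$.

Since $\partial_ts$ is bounded, interpolation shows that $\bn s$ and $\bn^2s$ are uniformly H\"older continuous in $t$ as well. Hence so is $\phi$. Differentiating \eqref{scalar} in space and applying Schauder estimates repeatedly gives the remaining bounds.
\end{proof}

Suppose that $T<\infty$. The speed is bounded, so all the $\Omega_t$ lie in one ball. By Proposition \ref{prop:reg} and \eqref{scalar}, $s(\cdot,t)$ converges smoothly as $t\to T$, and the limit satisfies \eqref{jets}. The solution then extends past $T$, a contradiction. Hence $T=\infty$.

\section{Smooth convergence}\label{sec:conv}

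Fix any origin $o$, and choose $L$ with $\Omega_0\subset B_L(o)$. Constants may now depend on $L$, but they are independent of the direction $v\in\Sn$ used below.

Let $\gamma(\lambda)=(\cosh\lambda,v\sinh\lambda)$, and let $\Phi_\lambda$ be the translation along $\gamma$ which takes $o$ to $\gamma(\lambda)$. For $|\lambda|\le L$, let $s_\lambda(\cdot,t)$ be the support function of $\Phi_{-\lambda}\Omega_t$. On the hemisphere $S_+=\{z\in\Sn:z\cdot v\ge0\}$ define
\[
 w_\lambda(z,t)=s_\lambda(z^*,t)-s_\lambda(z,t),\qquad z^*=z-2(z\cdot v)v .
\]
This function vanishes on $\partial S_+$. It vanishes on all of $S_+$ exactly when $\Omega_t$ is symmetric in the hyperplane orthogonal to $\gamma$ at $\gamma(\lambda)$.

Let $\gamma([\ell^-(t),\ell^+(t)])$ be the orthogonal projection of $\Omega_t$ onto $\gamma$, and put $m=(\ell^++\ell^-)/2$. The hyperplane orthogonal to $\gamma$ at $\gamma(\ell)$ has Klein image $\{Y\cdot v=\tanh\ell\}$. Therefore
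\begin{equation}\label{pole}
 w_\lambda(v,t)=\tanh(\lambda-\ell^-(t))-\tanh(\ell^+(t)-\lambda),
\end{equation}
which has the sign of $\lambda-m(t)$.

\begin{lem}\label{lem:w}
There are constants $\Lambda,c_1,C_1>0$ such that, for $\lambda,\lambda'\in[-L,L]$:
\begin{itemize}
\item[(a)] $\cP_\lambda w_\lambda=0$ on $S_+\times[0,\infty)$ for some $\Lambda$-operator $\cP_\lambda$. In particular, each of the inequalities $w_\lambda\ge0$ and $w_\lambda\le0$ is preserved in time.
\item[(b)] $w_L\ge0\ge w_{-L}$ and $\Omega_t\subset B_{L+D}(o)$ for all $t$.
\item[(c)] $|w_\lambda(v,t)|\ge c_1|\lambda-m(t)|$.
\item[(d)] $|w_\lambda(z,t)-w_{\lambda'}(z,t)|\le C_1|\lambda-\lambda'|\,(z\cdot v)$.
\end{itemize}
\end{lem}

\begin{proof}
Isometries map solutions of \eqref{flow} to solutions with the same $\phi$. So $s_\lambda(z,t)$ and $s_\lambda(z^*,t)$ both solve \eqref{scalar}. On a compact time interval both satisfy \eqref{jets} for some $R$. The conditions \eqref{jets} define a compact \emph{convex} set of $2$-jets, on which \eqref{scalar} is smooth and uniformly parabolic. Subtract the two equations and integrate along the segment joining the two jets. This gives the equation in (a), for the moment with $\Lambda$ depending on $R$. The maximum principle gives the preservation of sign.

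The Klein image of $\Phi_{-L}\Omega_0$ lies in $\{Y\cdot v\le0\}$, where $Y\cdot z^*\ge Y\cdot z$ for all $z\in S_+$. Hence $w_L\ge0$ initially, and so for all time. Likewise $w_{-L}\le0$. Now \eqref{pole} gives $|m(t)|\le L$. Since $\ell^+-\ell^-\le D$, we have $|\ell^\pm|\le L+D$. As $v$ is arbitrary, (b) follows.

We may thus take $R=2L+D$ for all times, which completes (a). The mean value theorem applied to \eqref{pole} gives (c).

In the Klein model, $\Phi_\lambda$ is generated by the vector field $v-(Y\cdot v)Y$. Hence
\[
 \partial_\lambda s_\lambda=(Y_\lambda\cdot v)\,s_\lambda-z\cdot v,\qquad Y_\lambda=s_\lambda z+\bn s_\lambda .
\]
By \eqref{jets}, the right side is uniformly Lipschitz in $z$. Since $|z^*-z|=2\,z\cdot v$, we get $|\partial_\lambda w_\lambda|\le C_1\,z\cdot v$, which is (d).
\end{proof}

The next lemma is a standard combination of the Harnack inequality with Hopf's barrier.

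\begin{lem}\label{lem:hopf}
Let $w\ge0$ solve $\cP w=0$ on $S_+\times[0,2]$, where $\cP$ is a $\Lambda$-operator. Then, for some $\theta=\theta(n,\Lambda)>0$,
\[
 w(z,2)\ge\theta\,w(v,1)\,(z\cdot v)\qquad\text{for all }z\in S_+ .
\]
\end{lem}

\begin{proof}
Write $y=z\cdot v$. By \eqref{harnack}, $w\ge\eta:=w(v,1)/C$ on $\{y\ge\frac12\}\times[\frac32,2]$. It remains to treat the collar $\Sigma=\{0\le y\le\frac12\}\times[\frac32,2]$.

The operator $\cP_0=\cP+q$ has no term of order zero, and $\cP_0(e^{\Lambda t}w)\ge0$. Let $\chi=e^{A(y+t-2)}-1$. On $\Sigma$ we have $|\bn y|^2\ge\frac34$ and $\bn^2y=-y\bar g$, so
\[
 \cP_0\chi\le Ae^{A(y+t-2)}\Big(1+(n+1)\Lambda-\frac{3A}{4\Lambda}\Big)\le0
\]
for a suitable $A=A(n,\Lambda)$. Moreover $\chi\le0$ where $y=0$ or $t=\frac32$, and $\chi\le e^A$ where $y=\frac12$. The maximum principle gives $e^{\Lambda t}w\ge\eta e^{-A}\chi$ on $\Sigma$. Finally, $\chi\ge Ay$ at $t=2$.
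\end{proof}

\begin{prop}\label{prop:decay}
There are $C,\delta>0$ with the following property. For each $v\in\Sn$ there is $\lambda_v\in[-L,L]$ such that $|w_{\lambda_v}|\le Ce^{-\delta t}$ on $S_+\times[0,\infty)$.
\end{prop}

\begin{proof}
Put $\varepsilon=\min\{\frac12,\theta c_1/C_1\}$. We construct nested intervals $[\lambda_j^-,\lambda_j^+]$ of length $2L(1-\varepsilon)^j$ such that
\begin{equation}\label{induct}
 w_{\lambda_j^+}\ge0\ge w_{\lambda_j^-}\qquad\text{for }t\ge2j .
\end{equation}
By Lemma \ref{lem:w}(b) we can start with $\lambda_0^\pm=\pm L$.

Given the $j$-th interval, let $m_j=m(2j+1)$. By \eqref{pole} and \eqref{induct}, $\lambda_j^-\le m_j\le\lambda_j^+$. Move both endpoints towards $m_j$ by setting
\[
 \lambda_{j+1}^\pm=(1-\varepsilon)\lambda_j^\pm+\varepsilon m_j .
\]
This multiplies the length by $1-\varepsilon$. Apply Lemma \ref{lem:hopf} to $\pm w_{\lambda_j^\pm}$ on $[2j,2j+2]$, and use Lemma \ref{lem:w}(c):
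\[
 \pm w_{\lambda_j^\pm}(z,2j+2)\ge\theta c_1|\lambda_j^\pm-m_j|\,(z\cdot v).
\]
Lemma \ref{lem:w}(d) then gives
\[
 \pm w_{\lambda_{j+1}^\pm}(z,2j+2)\ge(\theta c_1-C_1\varepsilon)\,|\lambda_j^\pm-m_j|\,(z\cdot v)\ge0 .
\]
These signs persist by Lemma \ref{lem:w}(a), which completes the induction.

Let $\lambda_v$ be the point common to all the intervals. By \eqref{induct} and Lemma \ref{lem:w}(d), $|w_{\lambda_v}|\le2LC_1(1-\varepsilon)^j$ for $t\ge2j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Only convergence remains to be shown, and we begin by choosing the origin. The bodies $\Omega_t$ stay in a bounded set, so some sequence $\Omega_{t_i}$ with $t_i\to\infty$ has a Hausdorff limit $\Omega_\infty$. Take $o$ to be the centre of the unique smallest ball containing $\Omega_\infty$, and apply Proposition \ref{prop:decay} with this origin.

For each $v$, the body $\Omega_\infty$ is symmetric in the hyperplane orthogonal to $\gamma$ at $\gamma(\lambda_v)$. This symmetry fixes $o$, so $\lambda_v=0$. Any two distinct points of $\Sn$ are exchanged by one of the reflections $z\mapsto z^*$. Hence
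\[
 \max s(\cdot,t)-\min s(\cdot,t)\le Ce^{-\delta t}.
\]
By \eqref{sandwich}, $\min s\le\tanh r_\infty\le\max s$. Thus $|s-\tanh r_\infty|\le Ce^{-\delta t}$. Interpolating with the $C^{2N}$ bound of Proposition \ref{prop:reg}, we obtain
\[
 \|s(\cdot,t)-\tanh r_\infty\|_{C^N}\le C_Ne^{-\delta t/2}\qquad\text{for every }N .
\]
By \eqref{param}, $M_t$ converges smoothly and exponentially to $\partial B_{r_\infty}(o)$.

The time derivative of the parametrisation \eqref{param} also decays exponentially in every $C^N$, by \eqref{scalar} and \eqref{phi}. Its tangential part generates the diffeomorphisms relating \eqref{param} to \eqref{flow}. So the maps $X(\cdot,t)$ in \eqref{flow} converge smoothly and exponentially as well.
\end{proof}

\end{document}
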